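\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newcommand{\op}{\operatorname}
\newcommand{\mk}{\mathfrak}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathcal V}
\newcommand{\OO}{\mathcal O}
\newcommand{\tG}{\widetilde G}
\newcommand{\tO}{\widetilde\Omega}

\begin{document}

\title{Existence of log homogeneous compactifications\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a connected reductive group over an algebraically closed field of characteristic $p>0$. We prove that a homogeneous space under $G$ has a log homogeneous compactification if and only if a Borel subgroup has an open orbit whose isotropy group is smooth, with a number of connected components prime to $p$. For odd $p$ the condition on the components is automatic, which answers a question of Huruguen positively. For $p=2$ the answer is negative, and we determine all the obstructions. The criterion extends to affine groups having a Levi subgroup.
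\end{abstract}

\section*{Introduction}

Let $\Omega$ be a homogeneous space under a connected reductive group $G$, over an algebraically closed field $k$ of characteristic $p$. A smooth equivariant compactification of $\Omega$ with strict normal crossing boundary is \textbf{log homogeneous} if its logarithmic tangent bundle is generated by the Lie algebra of $G$. For $p=0$, Bien and Brion \cite{BB,Br} showed that such a compactification exists exactly when $\Omega$ is \textbf{spherical}. The log homogeneous compactifications are then the smooth \textbf{colorless} ones.

For $p>0$, Huruguen \cite{Hu} proved that a space with a log homogeneous compactification is \textbf{separably spherical}: a Borel subgroup $B$ has an open orbit $Bx$ with smooth isotropy group $B_x$. For such a space, he showed that a smooth compactification is log homogeneous if and only if it is colorless and its closed orbits are separable \cite[Theorem 1.8]{Hu}. He asked whether every separably spherical space has a log homogeneous compactification. In later work, the separability of the closed orbits \cite[Proposition 5.6]{CZ}, or the local structure theorem \cite{Ta}, appears as a hypothesis. It has been verified for particular classes, such as symmetric spaces in odd characteristic \cite{DS} and their parabolic inductions \cite{Ta}.

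\medskip

In Section \ref{first} we solve the existence problem in every characteristic. Call $\Omega$ \textbf{tame} if it is separably spherical and $B_x/B_x^\circ$ has order prime to $p$. Theorem \ref{main} states that \emph{$\Omega$ has a log homogeneous compactification if and only if it is tame}. In that case every smooth colorless compactification is log homogeneous, and some are projective. For $p\neq2$ every separably spherical space is tame (Theorem \ref{odd}), so Huruguen's question has a positive answer and his condition on closed orbits can be dropped. Theorem \ref{levi} extends the criterion to non-reductive affine groups with a Levi subgroup. Groups without a Levi subgroup are not treated.

\medskip

In Section \ref{second} we take $p=2$, where the answer is negative. The basic counterexamples are $\op{SO}(2n+1)/\op{O}(2n)$ for $n\geqslant1$, and the quotient of $G_2$ by the normalizer of $\op{SL}(3)$. A separably spherical space fails to have a log homogeneous compactification exactly when one of these is among its localizations (Theorem \ref{two}). If the Dynkin diagram of $G$ has no double bond, this happens exactly when the isotropy group $G_x$ has an even number of components (Theorem \ref{nobond}). For every adjoint group with a double bond, we construct a counterexample with $G_x$ connected.

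\medskip

The main step is an exact criterion for the local structure theorem of Brion, Luna and Vust \cite{BLV} to hold, in the form of Theorem \ref{local}. We use a variant of the slices of Knop \cite[1.2]{K2} and Huruguen \cite[Proposition 1.3]{Hu}. We reduce to rank one by localization at sets of simple roots, an idea of Luna \cite{Lu} developed in positive characteristic by Knop \cite{K3}. In rank one, the inseparability of the closed orbit is the flat limit of a finite $p$-subgroup of $B_x$. Spherical spaces of rank one, our basic counterexamples among them, were classified by Knop \cite{K4}, but we do not use that classification.

\section{Log homogeneous compactifications}\label{first}

From now on $p>0$. Isotropy groups, kernels, intersections and fibers are taken in the sense of schemes, unless stated otherwise. An orbit is separable if its isotropy groups are smooth. Lie algebras are denoted by gothic letters. We fix opposite Borel subgroups $B=TU$ and $B^-$ of $G$. We write $\Delta$ for the set of simple roots, $U_\beta$ for the root subgroups and $e_\beta$ for Chevalley root vectors. An embedding of $\Omega$ is a normal $G$-variety with dense orbit $\Omega$, and a compactification is a complete embedding.

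\begin{defi}[\cite{Br}]
A smooth compactification $X$ of $\Omega$ is \textbf{log homogeneous} if $\partial X=X\setminus\Omega$ is a strict normal crossing divisor and $\mk g\otimes\OO_X\to T_X(-\log\partial X)$ is surjective.
\end{defi}

\begin{defi}
The space $\Omega$ is \textbf{separably spherical} \cite{Hu} if $B$ has an open separable orbit $\Omega_0=Bx$ in it. It is \textbf{tame} if in addition $p$ does not divide the order of $B_x/B_x^\circ$.
\end{defi}

We use three standard facts on a smooth connected affine group acting on a normal variety. A Weil divisor is linearly equivalent to its translates. Some positive power of any line bundle is linearizable \cite{Su}. A section of a linearized line bundle whose divisor is stable is an eigenvector, by Rosenlicht's theorem on units.

\medskip

Until the end of Section \ref{seclocal}, the space $\Omega$ is separably spherical. We set $H=G_x$, and we move $x$ in $\Omega_0$ when convenient. As $\mk b$ maps onto $T_x\Omega$, the group $H\cap Q$ is smooth for every smooth subgroup $Q$ containing $B$. The open orbit $H/B_x$ of $H$ in $G/B$ is irreducible, hence
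\begin{equation}\label{components}
H=H^\circ B_x.
\end{equation}
Let $\Xi$ be the lattice of characters of $B$ that are trivial on $B_x$. Its rank $r$ is the rank of $\Omega$. It is the character group of the torus $A=B/UB_x$. The projection $\pi:\Omega_0\to A$ is smooth and its fibers are the $U$-orbits. For $\chi\in\Xi$, let $f_\chi$ be a $B$-eigenfunction of weight $\chi$ on $\Omega_0$. The image of $B_x$ in $B/U$ is smooth, so
\begin{equation}\label{saturated}
X^*(T)/\Xi\text{ has no $p$-torsion, and }\mk t\to\mk a\text{ is surjective.}
\end{equation}
Let $P\supseteq B$ be the reduced stabilizer of $\Omega_0$, let $N$ be its unipotent radical, $L\supseteq T$ its Levi subgroup, and $I\subseteq\Delta$ the set of simple roots of $L$. The $f_\chi$ are $P$-eigenvectors. Thus $\Xi$ is orthogonal to $I$, and $[L,L]$ preserves the fibers of $\pi$.

\medskip

The colors are the irreducible components of $\Omega\setminus\Omega_0$, or their closures in an embedding $X$. We write $X_0$ for their complement in $X$, and $X$ is colorless if $GX_0=X$. We recall the following from Luna--Vust theory, valid in all characteristics \cite{K1}.
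\begin{itemize}
\item Evaluation on the $f_\chi$ identifies the set $\VV$ of $G$-invariant rational valuations of $k(\Omega)$ with a polyhedral convex cone of dimension $r$ in $\op{Hom}(\Xi,\QQ)$.
\item Colorless embeddings correspond to fans contained in $\VV$, the complete ones to fans with support $\VV$. Orbits correspond to cones, orbits of codimension one to rays, and complete orbits to cones of dimension $r$. The set $X_0$ meets every $G$-orbit along its open $B$-orbit.
\item Let $X(C)$ be the embedding given by a strictly convex cone $C\subseteq\VV$ and its faces. Then $X(C)_0$ is affine and
\begin{equation}\label{ring}
k[X(C)_0]=\{f\in k[\Omega_0]:\ v(f)\geqslant0\text{ for all }v\in C\}.
\end{equation}
\end{itemize}
By \eqref{ring}, $k[X(C)_0]^U$ is the algebra of the affine toric variety $Z(C)$ with torus $A$ and cone $C$. So for every colorless $X$ the map $\pi$ extends to $\pi:X_0\to Z$, where $Z$ is the toric variety with the same fan, and $\pi^{-1}(Z(C))=X(C)_0$ for every cone $C$ of this fan.

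\subsection{Slices to a complete orbit}

Let $C\subseteq\VV$ be a strictly convex cone of dimension $r$. Set $X=X(C)$ and $Z=Z(C)$, and let $0$ be the fixed point of $Z$. Let $Y$ be the closed orbit of $X$ and $y$ its $B^-$-fixed point. As a set, $\pi^{-1}(0)$ is $Y_0=Y\cap X_0=By$.

\begin{prop}\label{slice}
With this notation, the following statements hold.
\begin{enumerate}[(1)]
\item The reduced subgroup of $G_y$ is the parabolic subgroup $P^-$ opposite to $P$. Hence $N_y$ is infinitesimal, $\mk g_y=\mk p^-\oplus\mk n_y$, and $Y$ is separable if and only if $N_y$ is trivial.
\item The group $N_x$ is finite, and the fibers of $\Omega_0\to A$ are $N$-orbits.
\item There is a closed $T$-stable subvariety $S$ of $X_0$, with a dense $T$-orbit and with $S\cap Y_0=\{y\}$, such that $\pi:S\to Z$ and the action map $\mu:N\times S\to X_0$ are finite and surjective, and $\mu^{-1}(y)=N_y\times\{y\}$. If $X$ is smooth, so is $S$.
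\item If $Y$ is separable, then $\mu$ and $\pi|_S$ are isomorphisms.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $D$ be the sum of the colors. The locus where $D$ is not Cartier is $G$-stable and contained in $D$, hence empty. Linearize a positive multiple of $D$ and let $s$ be its canonical section. The reduced stabilizer of the line $ks$ is $P$. So $s$ generates a highest weight module $V$, whose highest weight is orthogonal to the simple roots in $I$ and to no other. Since $GX_0=X$, we obtain an equivariant morphism $\varphi:X\to\PP(V^*)$. The set $X_0$ is the preimage of the affine space $E=\{s\neq0\}$.

A regular dominant cocharacter $\lambda$ contracts $E$ to the lowest weight line $o$, whose reduced stabilizer is $P^-$. As $y$ is $T$-fixed, $\varphi(y)=o$. The fiber of $\varphi|_Y$ over $o$ is complete and lies in the affine variety $X_0$, so it is finite. This proves (1). In particular $Y_0=Ny$.

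(2) Let $\lambda$ act on $N$ by conjugation. The morphism
$$N\times E\to E\times E,\qquad (n,z)\mapsto(nz,z)$$
is equivariant for contracting actions of $\mathbb G_m$, and $(1,o)$ is the only point above $(o,o)$. It is finite by the graded Nakayama lemma. Its base change $N\times X_0\to E\times X_0$ factors through $X_0\times X_0$. Therefore
\begin{equation}\label{proper}
N\times X_0\to X_0\times X_0,\quad(n,z)\mapsto(nz,z)\quad\text{is finite.}
\end{equation}
All $N$-orbits in $X_0$ thus have dimension $m=\dim N$. The fiber $\pi^{-1}(0)$ also has dimension $m$, so $\dim X=m+r$. The fibers of $\Omega_0\to A$ are irreducible of dimension $m$, and (2) follows.

(3) The smooth affine variety $Y_0$ is contracted to $y$ by $\lambda$. So the ideal of $y$ in $k[Y_0]$ is generated by $m$ eigenfunctions of $T$. Lift them to eigenfunctions $g_1,\dots,g_m$ on $X_0$, and let $S$ be a reduced irreducible component through $y$ of their zero set. Then $S$ is $T$-stable, $\dim S\geqslant r$, and $S\cap Y_0=\{y\}$ as schemes. Since $y$ is the only point of $S$ above $0$, the variety $S$ has dimension $r$ and dominates $Z$. It therefore has a dense $T$-orbit, and $k[S]$ is the algebra of a finitely generated monoid $\Lambda$ with $C^\vee\cap\Xi\subseteq\Lambda\subseteq\Xi\otimes\QQ$.

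The cone spanned by $\Lambda$ is strictly convex, because $S$ has a fixed point. If one of its extremal rays were not in $C^\vee$, the corresponding one-dimensional orbit of $S$ would be mapped to $0$. Hence this cone is $C^\vee$, and $S\to Z$ is finite. Now $\mu$ is the composite
$$N\times S\to X_0\times_ZS\to X_0,$$
which is finite by \eqref{proper}, and surjective for dimension reasons. If $nz=y$ for points $n$ of $N$ and $z$ of $S$ with values in a $k$-algebra, then $z$ is a point of $S\cap Y_0$. Thus $z=y$, which gives the fiber. If $X$ is smooth, the independence of the $dg_i$ at $y$ shows that $S$ is smooth at $y$. It is then smooth everywhere, since every $T$-orbit closure in $S$ contains $y$.

(4) The fiber $\mu^{-1}(y)$ is a reduced point, so the finite morphism $\mu$ has degree one. As $X_0$ is normal, $\mu$ is an isomorphism. By (2), we get $k[S]=k[X_0]^N=k[X_0]^U=k[Z]$.
\end{proof}

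\begin{lem}\label{root}
Suppose that $\mk n_y\neq0$, and let $\beta$ be a root of minimal height with $e_\beta\in\mk n_y$. There is $\alpha\in\Delta\setminus I$ with $\langle\beta,\alpha^\vee\rangle>0$ such that either $\beta=\alpha$, or $\beta=\gamma+j\alpha$ with $j\geqslant1$ and $\gamma$ a positive root of $L$.
\end{lem}

\begin{proof}
Choose $\alpha\in\Delta$ with $\langle\beta,\alpha^\vee\rangle>0$. A weight vector fixed by $U_{-\alpha}$ has nonpositive weight on $\alpha^\vee$, so $U_{-\alpha}$ does not fix $e_\beta$. If $\beta\neq\alpha$, the $B^-$-stable space $\mk g_y$ therefore contains $e_\gamma$ for some root $\gamma=\beta-j\alpha$ with $j\geqslant1$. This root is positive, and by minimality it is a root of $L$. In both cases $\alpha\notin I$, since $\beta$ is a root of $N$.
\end{proof}

\begin{lem}\label{wild}
The group $N_x$ is a finite \'etale $p$-group centralized by $P_x^\circ$. It is trivial if and only if $\Omega$ is tame.
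\end{lem}

\begin{proof}
By Proposition \ref{slice}(2), the map $P_x\to P/N=L$ has finite kernel, and its image contains $[L,L]$. The smooth group $P_x^\circ$ is therefore reductive. The space $\mk b_x\cap\mk u$ is the Lie algebra of the unipotent radical of the smooth solvable group $B_x^\circ$. So $\mk n_x$ lies in the Lie algebra of a maximal connected unipotent subgroup of $P_x^\circ$. Being $P_x$-stable, it also lies in that of an opposite one. Hence $\mk n_x=0$.

Thus $N_x$ is an \'etale $p$-group. It is normal in $P_x$, so it is centralized by $P_x^\circ$. It meets $P_x^\circ$ trivially, because central elements of a connected reductive group are semisimple. So $N_x$ embeds in $B_x/B_x^\circ$, and it is trivial if $\Omega$ is tame. Conversely, if $N_x$ is trivial, then $B_x$ is isomorphic to a subgroup of $B\cap L$ containing $U\cap L$. Its component group is that of a subgroup of $T$, and has order prime to $p$.
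\end{proof}

A separably spherical space of rank zero is its own complete separable orbit. It is therefore tame, by Proposition \ref{slice}(4) and Lemma \ref{wild}.

\subsection{Spaces of rank one}

We keep the notation above and assume $r=1$. Write $\Xi=\ZZ\chi$ with $\chi\geqslant0$ on $C$, and let $T_0$ be the largest subtorus of $\ker\chi$. We take $x$ in $S\setminus\{y\}$.

\begin{prop}\label{rankone}
In this situation, the following statements hold.
\begin{enumerate}[(1)]
\item The finite group schemes $N_x$ and $N_y$ have the same order.
\item The torus $T_0$ fixes $x$, and $\mk g/\mk h\simeq\mk n\oplus k$ as $T_0$-modules.
\item If $\Omega$ is not tame, then $p=2$, and there is a root $\beta$ of $N$, proportional to $\chi$, such that $N_x\subseteq U_\beta$ and $\mk n_y=ke_\beta$. Moreover $H$ contains the normalizer in $M=C_G(T_0)$ of a maximal torus of $M$.
\end{enumerate}
\end{prop}

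\begin{proof}
(1) The variety $X=\Omega\cup Y$ is normal and its orbits have codimension at most one, so it is smooth. Then $S$ is an affine line with a $T$-eigenfunction $t$ as coordinate, and $f_\chi|_S$ is a scalar multiple of $t^d$ for some $d\geqslant1$. The character $\chi$ is divisible by $d$ in $X^*(T)$, so $p\nmid d$ by \eqref{saturated}. Hence $S$ meets $\pi^{-1}(\pi(x))=Nx$ in $d$ reduced points, and $\mu^{-1}(x)$ is a disjoint union of $d$ cosets of $N_x$. A finite surjective morphism of smooth varieties is flat, so
$$|N_y|=d\,|N_x|.$$
The left side is a power of $p$. Thus $d=1$, which proves (1) and shows that $\pi|_S$ is an isomorphism.

(2) The torus $T_0$ acts trivially on $Z$, hence on $S$. As $N_x$ is \'etale, the sequence $0\to\mk n\to T_x\Omega\to\mk a\to0$ is exact.

(3) By Lemma \ref{wild}, $N_x$ is nontrivial and centralized by $T_0$. So some root $\beta$ of $N$ is trivial on $T_0$. The centralizer of $T_0$ in $N$ is then $U_\beta$, and $N_z\subseteq U_\beta$ for all $z\in S\setminus\{y\}$. Since $\pi|_S$ is an isomorphism, $\mu^{-1}(S)$ is the isotropy group scheme $\{(n,z)\in N\times S:nz=z\}$. It is flat over $S$, so it lies entirely in $U_\beta\times S$. Thus $N_y$ is a nontrivial infinitesimal subgroup of $U_\beta$, and $\mk n_y=ke_\beta$.

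The roots of $M$ are $\pm\beta$. The group $M_x=C_H(T_0)$ is smooth, and has codimension two in $M$ by (2). Its image $K$ in the adjoint group $\op{PGL}(2)$ of $M$ is therefore smooth of dimension one. Taking $T_0$-invariants in $\mk b+\mk h=\mk g$, we see that the point $\infty\in\PP^1$ fixed by $B\cap M$ lies in the open $K^\circ$-orbit. The complement of this orbit consists of one or two points. A nontrivial element $u\in N_x$ permutes them, and its only fixed point in $\PP^1$ is $\infty$. So there are two points, and $u$ exchanges them. As the order of $u$ is a power of $p$, we get $p=2$. Finally $K^\circ$ is a torus, $M_x^\circ$ is a maximal torus of $M$, and $u$ represents the nontrivial element of its Weyl group.
\end{proof}

\subsection{A local structure theorem}\label{seclocal}

For $J\subseteq\Delta$, let $P_J\supseteq B$ be the corresponding parabolic subgroup, $G_J$ the adjoint group of its Levi subgroup, and $\rho_J:P_J\to G_J$ the projection.

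\begin{defi}
The \textbf{localization} of $\Omega$ at $J$ is $\Omega_J=G_J/H_J$, where $H_J=\rho_J(H\cap P_J)$. We denote by $q_J:P_Jx\to\Omega_J$ the natural map.
\end{defi}

\begin{lem}\label{localization}
The space $\Omega_J$ is separably spherical, and it is tame if $\Omega$ is. Its lattice is $\Xi\cap\ZZ J$, and the reduced stabilizer of its open $\rho_J(B)$-orbit has $I\cap J$ as the simple roots of its Levi subgroup. For $J'\subseteq J$ we have $(\Omega_J)_{J'}=\Omega_{J'}$.
\end{lem}

\begin{proof}
The kernel of $\rho_J$ is contained in $B$. Hence $H_J\cap\rho_J(P_{J'})=\rho_J(H\cap P_{J'})$, which gives the last assertion. In particular $H_J\cap\rho_J(B)=\rho_J(B_x)$. This group is smooth, its component group is a quotient of that of $B_x$, and the characters of $\rho_J(B)$ trivial on it form $\Xi\cap\ZZ J$. Finally, the preimage under $q_J$ of the open $\rho_J(B)$-orbit is $\Omega_0$, which gives its stabilizer.
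\end{proof}

For $\alpha\in\Delta\setminus I$ we set $\Omega^\alpha=\Omega_{I\cup\{\alpha\}}$. Its lattice is orthogonal to $I$, so it has rank at most one. We write it $\ZZ\chi_\alpha$, allowing $\chi_\alpha=0$.

\begin{prop}\label{small}
Suppose that all the $\Omega^\alpha$ are tame. Let $C\subseteq\VV$ be a strictly convex cone of dimension $r$ on which none of the $\chi_\alpha$ changes sign. Then the closed orbit of $X(C)$ is separable.
\end{prop}

\begin{proof}
Suppose not. Take $\beta$ and $\alpha$ as in Lemma \ref{root}, and set $J=I\cup\{\alpha\}$, so that $\beta\in\ZZ J$. A $G$-invariant valuation of $k(\Omega)$ restricts to a $G_J$-invariant valuation of $k(\Omega^\alpha)$. Hence the image $C'$ of $C$ in $\op{Hom}(\ZZ\chi_\alpha,\QQ)$ lies in the valuation cone of $\Omega^\alpha$. It is strictly convex and of maximal dimension. Let $X'$ be the corresponding embedding of $\Omega^\alpha$. By \eqref{ring}, the restriction of $q_J$ to $\Omega_0$ extends to a $B$-equivariant morphism $X(C)_0\to X'_0$.

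The closed orbit of $X'$ is separable. This is clear in rank zero, and in rank one it follows from Lemma \ref{wild} and Proposition \ref{rankone}(1). By Proposition \ref{slice}(4), the group $\rho_J(N)$ acts on $X'_0$ with trivial isotropy group schemes. Since $\rho_J$ embeds $U_\beta$ in $\rho_J(N)$, the group $U_\beta\cap G_y$ is trivial. This contradicts $e_\beta\in\mk n_y$.
\end{proof}

\begin{thm}\label{local}
For a separably spherical space $\Omega$, the following properties are equivalent:
\begin{enumerate}[(1)]
\item $\Omega$ is tame.
\item $\Omega^\alpha$ is tame for every $\alpha\in\Delta\setminus I$.
\item Some colorless embedding of $\Omega$ contains a complete separable orbit.
\item For every colorless embedding $X$, the map $\pi:X_0\to Z$ is an $N$-torsor, trivial over each affine chart $Z(C)$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma \ref{localization} gives $(1)\Rightarrow(2)$, and Proposition \ref{small} gives $(2)\Rightarrow(3)$. Under (4) the group $N_x$ is trivial, and the same holds under (3) by Proposition \ref{slice}(4). So each of them implies (1), by Lemma \ref{wild}.

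$(2)\Rightarrow(4)$. Let $C\subseteq\VV$ be any strictly convex cone. Choose finitely many rational hyperplanes, including those defined by the nonzero $\chi_\alpha$, such that $C$ and $\VV$ are intersections of half-spaces bounded by them. They cut $\VV$ into a fan whose maximal cones satisfy the hypothesis of Proposition \ref{small}. The cones of this fan contained in $C$ form a subdivision of $C$. Let $X'$ and $Z'$ be the embedding and the toric variety defined by this subdivision.

By Proposition \ref{slice}(4), applied to the maximal cones of the whole fan, $X'_0\to Z'$ is an $N$-torsor. The fan of $Z'$ has convex support, so $H^1(Z',\OO_{Z'})=0$ by \cite[I.3]{KKMS}. As $N$ is an iterated extension of additive groups, the torsor is trivial. Using \eqref{ring}, we obtain
$$k[X(C)_0]=\Gamma(X'_0,\OO)\simeq k[N]\otimes\Gamma(Z',\OO)=k[N]\otimes k[Z(C)],$$
compatibly with $\pi$ and with the action of $N$.
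\end{proof}

\subsection{The existence criterion}

\begin{thm}\label{main}
A homogeneous space $\Omega$ under $G$ has a log homogeneous compactification if and only if it is tame. More precisely:
\begin{enumerate}[(1)]
\item If $\Omega$ is tame, then every smooth colorless compactification of $\Omega$ is log homogeneous, and there exists a projective one.
\item If $\Omega$ is separably spherical but not tame, then every closed orbit of every colorless compactification of $\Omega$ is inseparable.
\end{enumerate}
\end{thm}

\begin{proof}
Assertion (2) is contained in Theorem \ref{local}. If $X$ is a log homogeneous compactification, then $\Omega$ is separably spherical, $X$ is colorless and its orbits are separable \cite[1.5--1.7]{Hu}. So $\Omega$ is tame by (2). It remains to prove (1).

Let $X$ be a colorless embedding of a tame space. We have $X=GX_0$, and $X_0\to Z$ is an $N$-torsor. So $X$ is smooth if and only if $Z$ is. In that case $X_0\cap\partial X=\pi^{-1}(Z\setminus A)$ has strict normal crossings. The logarithmic tangent bundle of $Z$ is $\mk a\otimes\OO_Z$, and we have an exact sequence
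$$0\to\mk n\otimes\OO_{X_0}\to T_X(-\log\partial X)|_{X_0}\to\mk a\otimes\OO_{X_0}\to0.$$
By \eqref{saturated}, $\mk n+\mk t$ generates the middle term. The components of $\partial X$ are $G$-stable, so translation by $G$ gives the first part of (1).

Cutting $\op{Hom}(\Xi,\QQ)$ by hyperplanes and performing star subdivisions, we obtain the fan of a smooth projective toric variety in which $\VV$ is a union of cones. These cones define a smooth colorless compactification $X$. Choose an invariant ample divisor on the toric variety, and let $F$ be the combination of the components of $\partial X$ with the same coefficients. For each maximal cone $C\subseteq\VV$ there is $\chi\in\Xi$ such that a component of $\partial X$ has coefficient zero in $F+\op{div}f_\chi$ if its ray lies in $C$, and positive coefficient otherwise. Let $D$ be the sum of the colors. For large $n$, the divisor $F+nD+\op{div}f_\chi$ is effective with support $X\setminus X(C)_0$. So $X$ is covered by the affine open sets $gX(C)_0$, each of which is the nonvanishing locus of a section of $\OO_X(F+nD)$. This line bundle is therefore ample.
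\end{proof}

\begin{thm}\label{odd}
Suppose that $p\neq2$. A homogeneous space has a log homogeneous compactification if and only if it is separably spherical. Its log homogeneous compactifications are then exactly the smooth colorless ones.
\end{thm}

\begin{proof}
Let $\Omega$ be separably spherical. The $\Omega^\alpha$ of rank zero are tame, and so are those of rank one by Proposition \ref{rankone}(3). Thus $\Omega$ is tame by Theorem \ref{local}, and Theorem \ref{main} applies.
\end{proof}

\subsection{Groups with a Levi subgroup}

Let $\tG=R\rtimes G$, with $R$ smooth, connected and unipotent, and let $\tO$ be a homogeneous space under $\tG$. Log homogeneous compactifications of $\tO$ are defined using the Lie algebra of $\tG$. In characteristic zero they were characterized by Brion \cite{Br} and Pezzini \cite{Pe}, and the compactifications used below are toroidal in Pezzini's sense.

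\begin{thm}\label{levi}
The space $\tO$ has a log homogeneous compactification under $\tG$ if and only if it contains an open $G$-orbit $\Omega$ which is tame.
\end{thm}

\begin{proof}
Let $X$ be such a compactification and $Y$ a closed orbit. The group $R$ acts trivially on $Y$ by Borel's fixed point theorem. Let $y\in Y$ be fixed by $B^-$, and let $D_1,\dots,D_c$ be the boundary components through $y$. There is an exact sequence
$$0\to k^c\to T_X(-\log\partial X)_y\to T_y(D_1\cap\dots\cap D_c)\to0.$$
So $Y$ is separable, and $\mk u$ maps onto the last term. The Lie algebra of $R\rtimes G_y$ maps onto $k^c$, through the differentials of its characters on the normal lines to the $D_i$ \cite[2.1]{Br}. These differentials vanish on $\mk r$ and on the root spaces, so $\mk t$ maps onto $k^c$.

The open set $W$ where $\mk b$ generates the logarithmic tangent bundle therefore contains $y$. Its intersection with $\tO$ is an open separable $B$-orbit $\Omega_0$. Set $\Omega=G\Omega_0$. The colors of $\Omega$ do not meet $W$, so $GW$ is a colorless embedding of $\Omega$ containing $Y$. By Theorem \ref{local}, $\Omega$ is tame.

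\medskip

Conversely, suppose that $\Omega$ is tame. As $\Omega_0$ is affine, its complement in $\tO$ is a divisor. Linearize a multiple of it under $\tG$, and let $V$ be the $\tG$-module generated by the canonical section $s$. We get an equivariant morphism $\varphi:\tO\to\PP(V^*)$. Let $X$ be a normal projective compactification of $\tO$ to which $\varphi$ extends, obtained by normalizing the closure of a graph. The open set $W=\varphi^{-1}(\{s\neq0\})$ of $X$ satisfies $W\cap\tO=\Omega_0$ and $\tG W=X$. Hence $X'=GW$ is a colorless embedding of $\Omega$, with $W\subseteq X'_0$.

By Theorem \ref{local}, the pair $(X,\tO)$ is Zariski locally isomorphic to the pair $(N\times Z,N\times A)$. It is thus a toroidal embedding without self-intersection. By \cite[II.2]{KKMS}, it is resolved by the normalized blow-up of an ideal sheaf determined by a piecewise linear function on its cone complex. The connected group $\tG$ preserves each boundary component and each stratum, hence this ideal sheaf. So we may assume that $X$ is smooth. The proof of Theorem \ref{main}, applied to $X'$, shows that over $W$ the boundary has strict normal crossings and $\mk b$ generates the logarithmic tangent bundle. Translation by $\tG$ concludes the proof.
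\end{proof}

\section{Explicit obstructions in characteristic two}\label{second}

In this section $p=2$. We describe the separably spherical spaces that are not tame, that is, those without a log homogeneous compactification.

\subsection{The exceptional spaces}

Let $G$ be adjoint of type $B_n$ with $n\geqslant1$, or of type $G_2$. In type $B_1=A_1$ both roots count as short. Let $G_\ell$ be the subgroup generated by $T$ and the long root subgroups. It has index two in its reduced normalizer $G_\ell\op{Norm}_G(T)$.

\begin{defi}
The \textbf{exceptional} spaces are the quotients $G/G_\ell\op{Norm}_G(T)$, namely
$$\op{SO}(2n+1)/\op{O}(2n)\quad(n\geqslant1)\qquad\text{and}\qquad G_2/\op{Norm}(\op{SL}(3)).$$
\end{defi}

For $n=1$ this is $\op{PGL}(2)/\op{Norm}(T)$.

\begin{prop}\label{exceptional}
The exceptional spaces are separably spherical and not tame.
\end{prop}

\begin{proof}
Let $\beta$ be the dominant short root and $g\in U_{-\beta}$ the element with parameter $1$. We show that $\mk b+\op{Ad}(g)\mk g_\ell$ contains all the negative root vectors. The long ones are fixed by $g$. As $G$ is adjoint, $d\beta\neq0$, so $e_{-\beta}\in\mk t+\op{Ad}(g)\mk t$. Any other negative short root $\gamma$ is the only negative short root in its $\beta$-string, and the highest root $\delta$ of this string is long. Since $\op{Ad}(g)e_\delta$ is the sum of the root vectors of the string, we obtain $e_\gamma$ too. So the space is separably spherical. It is not tame by \eqref{components}.
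\end{proof}

\begin{thm}\label{two}
A separably spherical space $\Omega$ has a log homogeneous compactification if and only if none of its localizations $\Omega_J$ is exceptional.
\end{thm}

\begin{proof}
The localizations of a tame space are tame, hence not exceptional. Suppose now that $\Omega$ is not tame. By Theorem \ref{local} and the transitivity of localization, we may assume that it has rank one. Let $\beta$ be the root given by Proposition \ref{rankone}, and $J$ its support. The map $\rho_J$ is injective on $N_x\subseteq U_\beta$, so $\Omega_J$ is not tame by Lemma \ref{wild}. Its lattice is then nonzero and contained in $\QQ\beta$. Replacing $\Omega$ by $\Omega_J$, we may assume that $G$ is simple and adjoint and that $\beta$ has support $\Delta$. We prove that $\Omega$ is exceptional.

\medskip

\textbf{The group $G$.} If $\beta$ is simple, then $G$ has type $B_1$. Otherwise, write $\beta=\gamma+j\alpha$ as in Lemma \ref{root}. Then $\Delta=I\cup\{\alpha\}$. Since $\beta$ is orthogonal to $I$, it is dominant, and $j\langle\alpha,\gamma^\vee\rangle=-2$.

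If $j=1$, the diagram has a double bond, $\alpha$ is long and $\beta$ is short. In types $C_n$ with $n\geqslant3$ and $F_4$, the dominant short root is orthogonal to all long simple roots. So $G$ has type $B_n$.

If $j=2$, then $\langle\gamma,\alpha^\vee\rangle$ is $-2$ or $-3$, because $\gamma-\alpha$ is not a root. In the first case $\beta+\alpha$ is not a root, so $[e_{-\alpha},e_\beta]=e_{\gamma+\alpha}$. This is impossible, as $\mk g_y=\mk p^-\oplus ke_\beta$ is a Lie algebra. In the second case $G$ has type $G_2$ and $\beta$ is short.

In all cases $\beta$ is the dominant short root, and the roots of $N$ are those having positive scalar product with $\beta$.

\medskip

\textbf{The group $H$.} By Proposition \ref{rankone}(3), a conjugate $H'$ of $H$ by an element of $M$ contains $T$ and a representative of the reflection $s_\beta$. Let $\Psi$ be the set of roots of $\mk h'$. It is stable under $s_\beta$. As $H'$ is smooth, its neutral component is generated by $T$ and the $U_\delta$ with $\delta\in\Psi$ \cite[13.20]{Bo}.

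Two roots have the same restriction to $T_0$ exactly when they lie in the same $\beta$-string. By Proposition \ref{rankone}(2), $\mk g/\mk h'\simeq\mk n\oplus k$ as $T_0$-modules. So $\pm\beta\notin\Psi$, and in every other string the number of roots outside $\Psi$ equals the number of roots of $N$. There are three kinds of such strings.
\begin{itemize}
\item A single long root, orthogonal to $\beta$. It belongs to $\Psi$.
\item In type $B_n$, a string long, short, long. Two of its roots belong to $\Psi$, and by $s_\beta$-symmetry they are the long ones.
\item In type $G_2$, a string long, short, short, long. It meets $\Psi$ in its two long roots or in its two short roots.
\end{itemize}
In type $G_2$, let $\pm\delta$ be the long roots orthogonal to $\beta$. The set $\Psi$ is stable under $s_\delta s_\beta=-1$, hence under the reflections in all its elements. If it contained a short root $\gamma$, it would consist of $\pm\delta$ and four short roots, and would miss the long root $s_\gamma\delta$. This is a contradiction.

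So $\Psi$ is always the set of long roots. The group $H'$ has neutral component $G_\ell$ and contains a representative of $s_\beta$. It is therefore $G_\ell\op{Norm}_G(T)$.
\end{proof}

\subsection{The component group of the isotropy group}

\begin{thm}\label{nobond}
Suppose that the Dynkin diagram of $G$ has no double bond, components of type $G_2$ being allowed. Then $G/H$ has a log homogeneous compactification if and only if it is separably spherical and $H/H^\circ$ has odd order.
\end{thm}

\begin{proof}
The condition is necessary by Theorem \ref{main} and \eqref{components}. Suppose that it holds and that $G/H$ is not tame. The $2$-group $N_x$ lies in $H^\circ$ and embeds in $B_x/B_x^\circ$, so $G/H^\circ$ is not tame either. By Theorem \ref{two}, it suffices to derive a contradiction when $H$ is connected and some $\Omega_J$ is exceptional. Here $J$ is a single root or a component of type $G_2$, and $J\neq\Delta$.

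\medskip

\textbf{The case where $G$ is adjoint and $\Delta=J\cup\{\gamma\}$.} We show that $H\cap P_J$ is connected. This is absurd, because it maps onto $H_J$.

Suppose first that $\gamma$ is orthogonal to $J$, so that $G=G_J\times\op{PGL}(2)$. The projection of $H$ to $G_J$ is connected and contains $H_J$. It contains a short root subgroup, hence all of them, and so equals $G_J$. The reduced kernel of $H\to\op{PGL}(2)$ is then normal in $G_J$ and contained in $H_J$, hence finite. As $\dim H\geqslant3$, the group $H$ maps onto $\op{PGL}(2)$. So $H\cap P_J$ is a parabolic subgroup of $H$, and is connected.

Otherwise $J=\{\alpha\}$ and $\langle\gamma,\alpha^\vee\rangle$ is odd. For $\chi\in\Xi$, the function $g\mapsto f_\chi(gx)$ defines a rational section of a line bundle of degree $\pm\langle\chi,\alpha^\vee\rangle$ on $B\backslash P_J\simeq\PP^1$. Its divisor is stable under $H_J$, whose only finite orbit has two points. Hence $\langle\chi,\alpha^\vee\rangle$ is even. By \eqref{saturated}, this forces $\gamma\notin\Xi\otimes\QQ$. Since $\Xi\cap\ZZ\alpha\neq0$, we get $\Xi\otimes\QQ=\QQ\alpha$. Conjugating a maximal torus of $B_x$ into $T$, we may therefore assume that $H$ contains the torus $\ker\alpha$. This torus has a cocharacter $\lambda$ with $P_J=P_G(\lambda)$. Then $H\cap P_J=P_H(\lambda)$, which is connected because $H$ is \cite[2.1.8]{CGP}.

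\medskip

\textbf{The general case.} Let $\varepsilon:H\cap P_J\to H_J/H_J^\circ=\ZZ/2$ be the projection. It defines a connected \'etale double cover $H/\ker\varepsilon$ of the open orbit $O=H/(H\cap P_J)$ in $G/P_J$.

Let $\gamma\in\Delta\setminus J$ and $J'=J\cup\{\gamma\}$. By the first case, the localization of $G_{J'}/H_{J'}^\circ$ at $J$ is not exceptional, so it is $G_J/H_J^\circ$. Together with \eqref{components} for $\Omega_{J'}$, this shows that $\varepsilon$ comes from a homomorphism $H_{J'}/H_{J'}^\circ\to\ZZ/2$. In particular it extends to $H\cap P_{J'}$. The cover of $O$ is thus pulled back from the open $H$-orbit in $G/P_{J'}$. It extends to an \'etale cover of the preimage $O_\gamma\subseteq G/P_J$ of that orbit.

A prime divisor of $G/P_J$ that misses $O_\gamma$ is a preimage from $G/P_{J'}$. The groups $P_{J'}$ generate $G$, so no prime divisor misses all the $O_\gamma$. By purity of the branch locus, our cover extends to a connected \'etale double cover of $G/P_J$. But a smooth projective rational variety is simply connected \cite[X.3.1, XI.1.2]{SGA}.
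\end{proof}

\subsection{Examples with connected isotropy group}

For adjoint groups, the hypothesis of Theorem \ref{nobond} is sharp.

\begin{prop}
Every nontrivial adjoint group $G$ has a separably spherical space $G/H$ without a log homogeneous compactification. One can choose $H$ connected if and only if the Dynkin diagram of $G$ has a double bond.
\end{prop}

\begin{proof}
\textbf{The case of type $B_2$.} Let $V$ be the space of $2\times2$ matrices and $b$ the polar form of the determinant. Set
$$e=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad w=\begin{pmatrix}1&0\\1&0\end{pmatrix},\qquad u_t=1+te,\qquad\omega(v,v')=b(vu_1,v').$$
The form $\omega$ is nondegenerate. It is alternating, since $\omega(v,v)=\det(v)\op{tr}(u_1)=0$. Let $G\subseteq\op{PGL}(V)$ be its projective similitude group, which is adjoint of type $B_2$. The formula $(g,t)\cdot[v]=[gvu_t^{-1}]$ embeds the connected group $H=\op{PGL}(2)\times\mathbb G_a$ in $G$.

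As $\omega(1,w)=0$, the flag $\langle1\rangle\subset\langle1,w\rangle$ is isotropic. Let $B$ be its stabilizer in $G$. The stabilizer of $\langle1\rangle$ in $H$ consists of the pairs $(u_t,t)$, and
$$u_twu_t^{-1}=w+t\cdot1+(t+t^2)e.$$
So $B\cap H$ is defined by $t+t^2=0$, and is the \'etale group $\ZZ/2$. Since $\dim H=4=\dim G/B$, the space $G/H$ is separably spherical and not tame.

\medskip

\textbf{The general case.} Let $J\subseteq\Delta$, and let $G_J/H'$ be separably spherical, with base point in the open $\rho_J(B)$-orbit. Let $H$ be the preimage of $H'$ under $P_J^-\to G_J$. The kernel of this map is smooth and connected, because Levi subgroups of an adjoint group have a torus as center. Hence $H$ is smooth, and it is connected if $H'$ is. We also have $\mk b+\mk h=\mk g$ and $H_J=H'$. By Lemma \ref{localization}, if $G_J/H'$ is not tame then neither is $G/H$.

Taking for $J$ a single root and using Proposition \ref{exceptional} gives the first assertion. Taking $J$ of type $B_2$ gives a connected example whenever there is a double bond. By Theorem \ref{nobond}, there is none otherwise.
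\end{proof}

\end{document}
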